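\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
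\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[Complete families with constant Newton polygon]{Complete families with constant Newton polygon in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest dimension of a complete subvariety of $\mc{A}_g$ in characteristic zero whose points all have good reduction at $p$ with the same Newton polygon. It is $\lfloor g/2\rfloor$, and it is attained with supersingular reduction, although the supersingular locus in characteristic $p$ is complete of dimension $\lfloor g^2/4\rfloor$. The same method applies to any de Rham $p$-adic local system with compact monodromy: a projective variety on which the Griffiths line bundle is big and the associated isocrystal is constant has dimension at most the $\Qp$-rank of the automorphism group of that isocrystal. In particular, we obtain a bound for Shimura varieties of all types at all primes. The proof is a vanishing theorem for coherent cohomology, obtained from the Bruhat--Tits building and from the fiber of a modification at a second point of the Fargues--Fontaine curve.
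\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Oort}, Oort showed that the $p$-rank zero locus in the moduli space $\mc{A}_g$ of principally polarized abelian varieties in characteristic $p$ is complete. Its dimension is $g(g-1)/2$, and van der Geer \cite{vdG} showed that no complete subvariety is larger. Oort conjectured that for $g\geq 3$ this dimension is not reached in characteristic zero, and this was proved by Keel and Sadun \cite{KS}. The maximum in characteristic zero was then found by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}; it is asymptotic to $g^2/16$. Thus a complete subvariety in characteristic $p$ can be too large to be the reduction of one in characteristic zero.

The supersingular locus is also complete, and Li and Oort \cite{LO} showed that its dimension is $\lfloor g^2/4\rfloor$. Non-isotrivial supersingular families over smooth proper curves, such as the pencils of Moret-Bailly \cite{MB}, do not lift even to the Witt vectors of length two \cite{Cheng}. The situation changes when the base is allowed to degenerate: by Drinfeld's uniformization \cite{Drinfeld}, there are complete Shimura curves in $\mc{A}_2$ that reduce to a union of supersingular rational curves.

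This leaves the mixed characteristic case of Oort's problem: how large can a complete subvariety in characteristic zero be if its reduction is supersingular, or more generally has constant Newton polygon? We have not found this case singled out in the literature. To our knowledge, the only upper bounds available for it are those inherited from the special and generic fibers, and these are quadratic in $g$.

The first purpose of this paper is to give the exact answer. The second is to show that it is an instance of a bound for arbitrary de Rham local systems.

\subsection{Abelian varieties}
Let $C$ be a complete algebraically closed extension of $\Qp$. For $\xi$ the Newton polygon of a $g$-dimensional abelian variety, write the corresponding isocrystal as a sum of simple ones. Let $s(\xi)$ be the number of summands of slope $1/2$, and let $n(\xi)$ be the number of summands of slope strictly between $0$ and $1/2$.

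\begin{maintheorem}\label{main.av}
Let $Z\subseteq\mc{A}_{g,C}$ be a complete subvariety such that every point of $Z(C)$ has good reduction with Newton polygon $\xi$. Then
\[ \dim Z\leq n(\xi)+\lfloor s(\xi)/2\rfloor\leq\lfloor g/2\rfloor. \]
The first bound is attained whenever $n(\xi)=0$. In particular, for all $g$ and $p$, the largest dimension of a complete subvariety with everywhere supersingular reduction is $\lfloor g/2\rfloor$.
\end{maintheorem}

There is no hypothesis on the singularities of $Z$, or on the number, multiplicities or singularities of the components of its reduction. This gives a consequence in characteristic $p$. Fix $N\geq3$ prime to $p$, and let $\mc{A}_{g,N}^*$ be the minimal compactification of $\mc{A}_{g,N}$ over $W(\overline{\mathbb{F}}_p)$, with its ample Hodge line bundle $\omega$ \cite{FC}.

\begin{maincorollary}\label{main.forms}
Let $f_1,\ldots,f_m$ be sections of positive powers of $\omega$ on the special fiber of $\mc{A}_{g,N}^*$. If their common zeros all lie in the supersingular locus, then
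\[ m\geq g(g+1)/2-\lfloor g/2\rfloor. \]
In particular, for $g\geq3$ the supersingular locus is not a set-theoretic complete intersection of such sections.
\end{maincorollary}

\subsection{De Rham local systems}\label{ss.intro-dr}
Let $F\subseteq C$ be a complete discretely valued subfield with perfect residue field, let $S/F$ be a smooth rigid analytic variety, and let $G/\Qp$ be a connected reductive group. Suppose given a pro-\'etale torsor over $S$ under a compact open subgroup of $G(\Qp)$, such that the local system attached to each representation of $G$ is de Rham.

Each geometric point $x$ of $S_C$ then has a class $b(x)$ in the Kottwitz set $B(G)$; see \S\ref{sss.dr}. For $b\in B(G)$, write $G_b$ for the automorphism group of the corresponding $G$-isocrystal. It is reductive over $\Qp$ and contains the center $Z_G$ of $G$. Finally, fix a faithful representation of $G$, with associated filtered vector bundle $\mc{D}$ on $S$. The \emph{Griffiths line bundle} is the tensor product of the $\det\Fil^i\mc{D}$ over all $i$ with $0\neq\Fil^i\mc{D}\neq\mc{D}$.

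\begin{maintheorem}\label{main.dr}
Let $Z/C$ be a projective variety with a rigid analytic map to $S_C$. Suppose that the Griffiths line bundle pulls back to a big line bundle on $Z$, and that $b(x)=b$ for every geometric point $x$ of $Z$. Then
\[ \dim Z\leq\rk_{\Qp}(G_b/Z_G). \]
\end{maintheorem}

The Hodge--Tate weights are arbitrary and no integral model is required. In particular, the theorem applies to Shimura varieties of all types at all primes (Corollary~\ref{cor.shimura}). The compact quotients of Drinfeld's space of dimension $n-1$, for which $G_b/Z_G=\mathrm{PGL}_n$, give equality. When $b$ is basic, the local systems in question are, up to the choice of a grading, the variations of $p$-adic Hodge structure of Howe and Klevdal \cite[\S4.3]{HK}.

\begin{remark}
We do not know whether the first bound in Theorem~\ref{main.av} is attained when $n(\xi)>0$. We also do not treat families whose Newton polygon jumps.
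\end{remark}

\subsection{Buildings and a second untilt}
When the Newton polygon is constant, $Z$ carries a $G_b(\Qp)$-torsor that trivializes the graded pieces of a filtration on $\mc{D}$ (see \cite[\S III.5]{FS}, and \cite[\S3]{HK} for this torsor and its period maps). If $G_b(\Qp)$ were compact, these graded pieces would have no positive line subbundles. In general we show that their positivity is limited by the dimension of the building of $G_b$. We do this by proving that the dual of a line subbundle has a partial vanishing property of the kind studied by Totaro \cite{Totaro}.

The building reduces the cohomology of $Z$ to that of certain infinite \'etale covers, as in Borel--Serre \cite{BS} and Schneider--Stuhler \cite{SS}. The main point is that these covers are pseudoconvex. In the supersingular case this would follow from Rapoport--Zink uniformization \cite{RZ} and the Stein property of local Shimura varieties conjectured in \cite{Hansen}; we use neither. Instead, we evaluate the comparison between the local system and its isocrystal at a point of the Fargues--Fontaine curve where it is invertible. The matrix entries are functions on a different untilt, so they are not analytic functions on the cover. Their reductions, however, are functions on the special fiber of a formal model, and this is enough to apply Serre vanishing.

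\subsection{Outline}
In \S\ref{s.prelim} we recall what we need on formal models, torsors and the Fargues--Fontaine curve. In \S\ref{s.infinite} we descend sections from infinite level to formal models. In \S\ref{s.vanishing} we prove the vanishing theorem. In \S\ref{s.families} we apply it to prove Theorems~\ref{main.av} and~\ref{main.dr} and Corollary~\ref{main.forms}.

\section{Preliminaries}\label{s.prelim}

In this section we set our conventions and state the results that we quote.

\subsection{Notation}

\subsubsection{}
We write $k$ for the residue field of $C$. Algebraic varieties are integral. We use the same letter for a projective variety over $C$, its adic space and its diamond, and we identify algebraic and analytic coherent sheaves and their cohomology by GAGA. Coherent cohomology of a rigid space may be computed in either the analytic or the \'etale topology. The functor from seminormal rigid spaces over $C$ to diamonds over $\Spd C$ is fully faithful \cite[Proposition 10.2.3]{SW}.

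For a diamond $T/\Spd C$, we write $\Oh^+\subseteq\Oh$ for the structure sheaves on its $v$-site. A geometric point of $T$ is a map $x\colon\Spa(C_x,C_x^+)\to T$ with $C_x$ complete and algebraically closed. We write $k_x$ for the residue field of $\mc{O}_{C_x}$.

\subsubsection{Untilts}\label{sss.untilts}
Let $C'$ be an untilt of $C^\flat$ in characteristic zero. Tilting identifies perfectoid spaces over $C$ with those over $C'$, so $T$ carries a second pair of structure sheaves $\Oh'^+\subseteq\Oh'$. A map from $T$ to a variety over $C'$ will mean a map of diamonds over $\Spd C^\flat$. For example, a map $T\to\mathbb{A}^n_{C'}$ is an $n$-tuple of sections of $\Oh'$.

The quotients of $\Oh^+$ and $\Oh'^+$ by their topologically nilpotent elements are both identified with the corresponding quotient for the tilt. We denote this common sheaf by $\Ob$. A section of $\Ob$ has a value in $k_x$ at each geometric point $x$. If this value is zero, then the section is zero on an open neighborhood of $x$.

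\subsection{Formal models}

\subsubsection{}\label{sss.models}
Let $U/C$ be a reduced, quasi-compact, separated rigid space with a finite affinoid cover $(V_\alpha)$. Any admissible formal model of $U$ is separated, and has an admissible blow-up on which each $V_\alpha$ is the generic fiber of an open \cite{BL1}. The normalization $\mf{U}$ of this blow-up in its generic fiber is finite over it and has reduced special fiber $\mf{U}_k$, by the finiteness theorem of Grauert and Remmert \cite[\S6.4.3]{BGR}. We say that $\mf{U}$ is \emph{adapted} to the cover.

The functions on an open of $\mf{U}$ are exactly the power-bounded functions on its generic fiber. Every point of the scheme $\mf{U}_k$ is the specialization of a rank one point of $U$.

\begin{lemma}\label{lem.ample}
Let $A$ be an ample line bundle on a projective variety $Z/C$, and let $U\to Z$ be separated and \'etale with $U$ quasi-compact. Any finite affinoid cover of $U$ has an adapted model $\mf{U}$ on which some positive power of $A|_U$ extends to a line bundle that is ample on $\mf{U}_k$.
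\end{lemma}
\begin{proof}
Embed $Z$ in projective space by a power of $A$, and let $\mf{Z}$ be the $p$-adic completion of its closure over $\mc{O}_C$. By the flattening theorem \cite[\S5]{BL2}, the map $U\to Z$ has a flat quasi-finite model $\mf{U}_0\to\mf{Z}'$, where $\mf{Z}'$ is an admissible blow-up of $\mf{Z}$. Construct $\mf{U}$ from $\mf{U}_0$ as in \S\ref{sss.models}.

Then $\mf{U}\to\mf{Z}$ is a composition of admissible blow-ups and separated quasi-finite maps. On special fibers, pullback by a separated quasi-finite map preserves ampleness. An admissible blow-up carries a relatively ample line bundle that is trivial on the generic fiber. The claim follows.
\end{proof}

\begin{lemma}\label{lem.lift}
Let $\mf{M}$ be a line bundle on a model $\mf{U}$ of $U$. If $H^i(\mf{U}_k,\mf{M}_k)=0$ for all $i>0$, then $H^i(U,\mf{M}|_U)=0$ for all $i>0$.
\end{lemma}
\begin{proof}
The ring $\mc{O}_C/p$ is a filtered union of Artinian local subrings. Hence the reduction of $(\mf{U},\mf{M})$ modulo $p$ descends to a flat separated scheme of finite type over one of them, say $R$, with a line bundle $\mf{M}_R$. The higher cohomology of $\mf{M}_R$ on the closed fiber vanishes. Filtering by powers of the maximal ideal and using flatness, the same holds for $\mf{M}_R\otimes_RP$ for every $R$-module $P$, and in particular for $P=\mc{O}_C/p$.

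The \v{C}ech complex of $\mf{M}$ for a finite affine cover is therefore exact modulo $p$ in positive degrees. It is $p$-complete and $p$-torsion free, so it is exact in positive degrees. Inverting $p$ gives the result.
\end{proof}

\subsection{Torsors and buildings}

\subsubsection{}\label{sss.torsors}
Let $H$ be a locally profinite group and let $\tilde{Z}$ be a pro-\'etale $H$-torsor over a projective variety $Z/C$. For $K\leq H$ compact open, $\tilde{Z}/K$ is a rigid space, separated and \'etale over $Z$. The diamond $\tilde{Z}$ is the inverse limit of these along finite \'etale maps \cite[Lemmas 10.13 and 15.6]{Diamonds}. In particular, $\tilde{Z}$ is quasi-separated, and a quasi-compact open of $\tilde{Z}$ has open stabilizer in $H$.

Suppose $x\colon\Spa(C_x,\mc{O}_{C_x})\to\tilde{Z}$ is a geometric point, and $C_x^+\subseteq\mc{O}_{C_x}$ is an open valuation subring containing $\mc{O}_C$. Then $x$ extends to $\Spa(C_x,C_x^+)$. Indeed, its image in $Z$ extends by properness, and every $H$-torsor over $\Spa(C_x,C_x^+)$ is trivial.

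\subsubsection{}\label{sss.gd}
We write $\gd(H)\leq r$ if $H$ acts with compact open stabilizers on a contractible simplicial complex of dimension at most $r$. Compact groups have $\gd\leq0$, and bounds add in products. A bound for $H$ is also a bound for any group with a proper homomorphism to $H$. If $J/\Qp$ is reductive, then a subdivision of its extended Bruhat--Tits building shows that $\gd(J(\Qp))\leq\rk_{\Qp}J$ \cite[\S2]{Tits}.

\subsection{Bundles on the Fargues--Fontaine curve}

\subsubsection{Modifications}
Let $X_C$ be the Fargues--Fontaine curve of $C^\flat$, and let $\infty\in X_C$ be the point with residue field $C$. Fix a second classical point $\infty'\neq\infty$. From now on, $C'$ denotes its residue field. For a diamond $T/\Spd C$, these points give disjoint divisors on the relative curve $X_T$. A vector bundle $\mc{E}$ on $X_T$ restricts to an $\Oh$-bundle $\mc{E}|_\infty$ and an $\Oh'$-bundle $\mc{E}|_{\infty'}$ on $T$.

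If $V$ is a $\Qp$-local system on $T$, a \emph{modification of $V$} is a bundle $\mc{E}$ obtained by modifying $V\otimes\mc{O}_{X_T}$ along $\infty$ by a $\mathbb{B}^+_\dR$-lattice. In this case $\mc{E}|_{\infty'}=V\otimes\Oh'$.

\subsubsection{Constant polygons}\label{sss.hn}
Suppose $\mc{E}$ is isomorphic at every geometric point of $T$ to a fixed bundle $\mc{E}_0$ on $X_C$. Then $\mc{E}$ has a Harder--Narasimhan filtration by subbundles. The graded isomorphisms $\gr\mc{E}_0\cong\gr\mc{E}$ form a pro-\'etale torsor under $\Aut(\gr\mc{E}_0)$, which is the unit group of a finite dimensional semisimple $\Qp$-algebra. Bundles that are semistable of slope zero are equivalent to $\Qp$-local systems \cite[Theorem II.2.19 and Corollary II.2.20]{FS}. In particular, a line bundle of constant degree $d$ has the form $\chi\otimes\mc{O}(d)$ for a rank one local system $\chi$.

Similarly, a $G$-bundle on $X_T$ with class $b\in B(G)$ at every geometric point gives a $G_b(\Qp)$-torsor over $T$. In each representation of $G$ it induces the preceding torsor \cite[\S III.5]{FS}.

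\subsubsection{De Rham local systems}\label{sss.dr}
Let $V$ be a de Rham local system on $S$, with filtered vector bundle $\mc{D}$. By \cite[\S7]{Scholze}, there is a $\mathbb{B}^+_\dR$-lattice in $V\otimes\mathbb{B}_\dR$ that reduces to $\mc{D}\otimes\Oh$, compatibly with tensor products. It defines a modification $\mc{E}$ of $V$ with $\mc{E}|_\infty=\mc{D}\otimes\Oh$; see also \cite[\S4.3]{HK}. In the setting of \S\ref{ss.intro-dr}, these modifications form a $G$-bundle, and $b(x)$ is its class at $x$.

Suppose $V$ is the first \'etale cohomology of an abelian scheme. Then $\mc{D}$ is its first de Rham cohomology, and $\mc{E}\subseteq V\otimes\mc{O}_{X_{S_C}}$. At a geometric point where the fiber has good reduction over $\mc{O}_{C_x}$, the slopes of $\mc{E}$ are the negatives of the Newton slopes of the reduction (see \cite[\S\S2.2 and 4.2]{CS} and \cite[Theorem 14.4.1]{SW}).

\section{Sections at infinite level}\label{s.infinite}

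In this section we show that functions on a profinite \'etale cover, for either untilt, can be approximated locally at finite level. We then use this to control certain maps to projective space over $C'$.

\subsection{Local approximation}

\begin{lemma}\label{lem.approx}
Let $\tilde{U}=\varprojlim U_i$ be an inverse limit of quasi-compact separated rigid spaces over $C$ along finite \'etale surjections. Let $W\subseteq\tilde{U}$ be open and let $x\in|W|$.
\begin{enumerate}
\item Suppose $f\in\Oh(W)$. Then there are an affinoid open $V$ in some $U_i$, whose preimage is a neighborhood of $x$ in $W$, and $a\in\mc{O}(V)$, such that $|f-a|\leq|p|$ on this preimage.
\item Suppose $f\in\Oh'^+(W)$. Then there are such a $V$, an $a\in\mc{O}^+(V)$, and a power $q$ of $p$, such that $a=f^q$ in $\Ob$ on this preimage.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the union of the residue fields of the images of $x$ in the $U_i$. Represent $x$ by a geometric point for which $C_x$ is a completed algebraic closure of $\widehat{E}$. The values at $x$ of sections on $W$ are invariant under the absolute Galois group of $\widehat{E}$.

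In (1), the Ax--Sen--Tate theorem \cite{Ax} gives $f(x)\in\widehat{E}$. Thus there is a germ $a$ at some finite level with $|(f-a)(x)|\leq|p|$.

In (2), the value of $f$ in $k_x$ is Galois invariant. It therefore lies in the perfect closure of the residue field of $E$ for its rank one valuation. Thus, for some $q$, there is a germ $a$ at finite level with $|a(x)|\leq1$ that has the same value in $k_x$ as $f^q$.

All of these conditions are open. We conclude since $|\tilde{U}|=\varprojlim|U_i|$.
\end{proof}

In (2) we may always increase $q$. On a quasi-compact space we can therefore use a single $q$ and a single level for finitely many functions.

\subsection{Maps to projective space}

\begin{proposition}\label{prop.constant}
Let $Z/C$ be a normal projective variety and let $Z_\infty\to Z$ be a $\GL_h(\Zp)$-torsor. Let $\phi\colon Z_\infty\to\mathbb{P}^n_{C'}$ be a map such that $\phi^*\mc{O}(-1)\cong\chi\otimes\Oh'$ for a rank one $\Qp$-local system $\chi$. Then $Z_\infty$ is a finite disjoint union of opens, on each of which $\phi$ reduces to a single point of $\mathbb{P}^n(k)$.
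\end{proposition}
\begin{proof}
Cover $Z_\infty$ by the opens on which a given homogeneous coordinate of $\phi$ is maximal, and apply Lemma~\ref{lem.approx}(2) to the ratios of coordinates. We obtain a finite level $Z_1=Z_\infty/K$, a power $q$ of $p$, and functions on an affinoid cover of $Z_1$. On an adapted model $\mf{Z}$, their reductions define local maps to $\mathbb{P}^n_k$. At the specialization of a geometric point $x$ of $Z_\infty$, each of these maps gives the coordinatewise $q$th power of the reduction of $\phi(x)$. Since $\mf{Z}_k$ is reduced, they glue to a map $\bar{\phi}\colon\mf{Z}_k\to\mathbb{P}^n_k$.

It suffices to show that $\bar{\phi}$ is constant on the reduction of each connected component of $Z_1$. Such a component is a projective variety, so any two of its $C$-points lie in the image of a smooth projective connected curve $T$. Choose a semistable model $\mf{T}$ of $T$ that maps to $\mf{Z}$, and let $d$ be the total degree of $\bar{\phi}^*\mc{O}(1)$ on $\mf{T}_k$. The degree on each component is non-negative and $\mf{T}_k$ is connected. Thus it is enough to show that $d=0$.

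Represent $\bar{\phi}^*\mc{O}(1)$ by a divisor in the smooth locus of $\mf{T}_k$ and lift its points. This gives a line bundle $\mf{L}$ on $\mf{T}$ whose generic fiber has degree $d$. Put $T_\infty=T\times_{Z_1}Z_\infty$. On $T_\infty$, the bundle $\mf{L}$ defines an $\Oh^+$-line bundle, and the standard model of $\mc{O}(q)$ pulls back by $\phi$ to an $\Oh'^+$-line bundle. By construction, they induce isomorphic $\Ob$-line bundles.

For a prime $\ell\neq p$, the Kummer sequences for the units of $\Oh^+$, $\Oh'^+$ and $\Ob$ are compatible. Hence
\[ c_1(\mf{L}|_T)=q\,c_1(\phi^*\mc{O}(1))\quad\text{in }H^2(T_\infty,\mu_\ell). \]
Suppose $\ell$ does not divide $p\,|\GL_h(\mathbb{F}_p)|$. Then $\Zp^\times$ is uniquely $\ell$-divisible, so the inclusion $\Qp^\times\to C'^\times$ is the $\ell$th power of a continuous homomorphism. It follows that $\chi\otimes\Oh'$ has an $\ell$th root, and the right side is zero. Moreover, $T_\infty$ is a limit of covers of $T$ of degree prime to $\ell$, so $H^2(T,\mu_\ell)=\ZZ/\ell$ injects into $H^2(T_\infty,\mu_\ell)$. Thus $\ell$ divides $d$. This holds for infinitely many $\ell$, so $d=0$.
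\end{proof}

\section{A vanishing theorem}\label{s.vanishing}

In this section we bound the dimension of a projective variety in terms of a torsor over it that has enough functions on the second untilt. No $p$-adic Hodge theory is involved.

\subsection{Statement}
Let $Z/C$ be a projective variety, let $H$ be a locally profinite group, and let $\tilde{Z}\to Z$ be a pro-\'etale $H$-torsor. We say that a line bundle $N$ on $Z$ is \emph{generated on $\tilde{Z}$} if $N\otimes\Oh$ is generated by finitely many sections over $\tilde{Z}$.

\begin{theorem}\label{thm.vanishing}
Suppose that $\gd(H)\leq r$ and that there is a quasi-compact map $\tilde{Z}\to\mathbb{A}^c_{C'}$ for some $c$. Let $A$ be an ample line bundle on $Z$, and let $N$ be generated on $\tilde{Z}$. Then, for all sufficiently divisible $n>0$,
\[ H^i\big(Z,(A\otimes N)^{n}\big)=0\quad\text{for }i>r. \]
\end{theorem}

\begin{corollary}\label{cor.big}
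Let $H$ and $\tilde{Z}$ be as in Theorem~\ref{thm.vanishing}. If $Z$ carries a big line bundle $L$ such that $L^{-1}$ is generated on $\tilde{Z}$, then $\dim Z\leq r$.
\end{corollary}
\begin{proof}
Put $e=\dim Z$, and choose $m>0$ such that $L^m\otimes A^{-2}$ has a non-zero section. The dualizing sheaf $\omega_Z$ is non-zero and torsion free. For $n$ large we therefore have
\[ H^e\big(Z,(A\otimes L^{-m})^n\big)^\vee=H^0\big(Z,\omega_Z\otimes(L^m\otimes A^{-1})^n\big)\supseteq H^0(Z,\omega_Z\otimes A^n)\neq0. \]
Theorem~\ref{thm.vanishing} with $N=L^{-m}$ gives $e\leq r$.
\end{proof}

\subsection{Polyhedra}
We keep the hypotheses of Theorem~\ref{thm.vanishing}.

\begin{definition}
Let $K\leq H$ be compact open. A \emph{polyhedron} in $\tilde{Z}/K$ is a quasi-compact open whose preimage in $\tilde{Z}$ is the locus $|f_1|\leq1,\ldots,|f_m|\leq1$ for some $f_1,\ldots,f_m\in\Oh'(\tilde{Z})$.
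\end{definition}

\begin{lemma}\label{lem.exhaust}
Each $\tilde{Z}/K$ is an increasing union of polyhedra.
\end{lemma}
\begin{proof}
Let $P_j\subseteq\tilde{Z}$ be the preimage of the polydisc of radius $|p|^{-j}$ in $\mathbb{A}^c_{C'}$. It is a quasi-compact open, so it has finitely many $K$-translates. Their intersection $P_j'$ is the preimage of a polyhedron. Every $K$-orbit lies in a quasi-compact open, hence in some $P_j$, and then in $P_j'$.
\end{proof}

\begin{proposition}\label{prop.polyhedron}
If $U$ is a polyhedron, then $H^i(U,(A\otimes N)^n)=0$ for all $i>0$ and all sufficiently divisible $n>0$.
\end{proposition}
\begin{proof}
Let $\tilde{U}\subseteq\tilde{Z}$ be the preimage of $U$, defined by $f_1,\ldots,f_m$. Let $s_1,\ldots,s_t$ generate $N\otimes\Oh$ on $\tilde{Z}$. By the trace, it is enough to prove the vanishing on a finite \'etale cover of $U$. We may therefore shrink $K$.

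\emph{Step 1: a formal model.} Near a point of $\tilde{U}$, choose an index $i_0$ with $|s_i|\leq|s_{i_0}|$ for all $i$. Choose a local generator $\tau$ of $N$ on $Z$, scaled so that $|s_{i_0}/\tau|\geq1$ near the point. Apply Lemma~\ref{lem.approx} to the $s_i/\tau$ and the $f_j$. After shrinking $K$, we obtain a finite affinoid cover $(V_\alpha)$ of $U$, a power $q$ of $p$, sections $s_{i,\alpha}\in N(V_\alpha)$ and functions $a_{j,\alpha}\in\mc{O}^+(V_\alpha)$. One of the $s_{i,\alpha}$, which we call $\sigma_\alpha$, generates $N$ on $V_\alpha$. Over the preimage of $V_\alpha$ we have
\[ |\sigma_\alpha|=\max_i|s_i|,\qquad|s_i-s_{i,\alpha}|\leq|p\sigma_\alpha|,\qquad a_{j,\alpha}=f_j^q\text{ in }\Ob. \]

By Lemma~\ref{lem.ample}, there is an adapted model $\mf{U}$ with a line bundle $\mf{A}$ that extends some $A^{n_0}$ and is ample on $\mf{U}_k$. The ratios $\sigma_\alpha/\sigma_\beta$ are units in $\mc{O}^+$, so the $\sigma_\alpha$ define an extension $\mf{N}$ of $N$ to $\mf{U}$. For each $i$, the $s_{i,\alpha}$ are sections of $\mf{N}$ that agree modulo $p$ on overlaps. Hence $\mf{N}_k$ is globally generated. Likewise, since $\mf{U}_k$ is reduced, the $a_{j,\alpha}$ define a map
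\[ \bar{a}=(\bar{a}_1,\ldots,\bar{a}_m)\colon\mf{U}_k\to\mathbb{A}^m_k. \]

\emph{Step 2: the map $\bar{a}$ is proper.} It is separated and of finite type, so we check the existence part of the valuative criterion. Let $\eta\in\mf{U}_k$, and let $R$ be a valuation ring of $k(\eta)$ that contains $k$ and all the $\bar{a}_j(\eta)$. We must show that $R$ has a center on $\mf{U}_k$.

Choose a rank one geometric point $x$ of $\tilde{U}$ that specializes to $\eta$, so that $k(\eta)\subseteq k_x$. Extend $R$ to a valuation ring $R_x$ of $k_x$, and let $C_x^+\subseteq\mc{O}_{C_x}$ be its preimage. By \S\ref{sss.torsors}, $x$ extends to a map $x^+\colon\Spa(C_x,C_x^+)\to\tilde{Z}$.

The value of $f_j^q$ in $k_x$ is $\bar{a}_j(\eta)\in R_x$. Hence the value of $f_j$ lies in $R_x$, which says that $|f_j|\leq1$ on $x^+$. By the definition of a polyhedron, $x^+$ factors through $\tilde{U}$. It therefore induces a map $\Spf C_x^+\to\mf{U}$, and the image of the closed point is the required center.

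\emph{Step 3: vanishing.} The line bundle $\mf{A}\otimes\mf{N}^{n_0}$ is ample on $\mf{U}_k$, and $\mf{U}_k$ is proper over an affine scheme. By Serre vanishing, its large powers have no higher cohomology on $\mf{U}_k$. Its generic fiber is $(A\otimes N)^{n_0}$, so we conclude by Lemma~\ref{lem.lift}.
\end{proof}

\subsection{The resolution by the building}

\begin{proof}[Proof of Theorem~\ref{thm.vanishing}]
Let $H$ act with compact open stabilizers on a contractible simplicial complex of dimension at most $r$. After barycentric subdivision, the vertices of each simplex have an $H$-invariant ordering. Let $\Sigma_a$ be the set of $a$-simplices, and put $Y_a=\tilde{Z}\times^H\Sigma_a$. This is a disjoint union of spaces $\tilde{Z}/K$. The face maps give a complex of sheaves on the \'etale site of $Z$,
\[ 0\to\ZZ[Y_r]\to\cdots\to\ZZ[Y_0]\to\ZZ\to0. \]
It is exact, because its stalks are the augmented chain complex of a contractible space.

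By Lemma~\ref{lem.exhaust}, each $Y_a$ is a filtered union of opens $W_a$ that are finite disjoint unions of polyhedra. Given $W_a$, we can choose $W_{a-1}$ to contain its images under the face maps. Thus $\ZZ[Y_\bullet]$ is a filtered union of subcomplexes $\ZZ[W_\bullet]$.

These complexes lie in a fixed bounded range of degrees, and $Z$ is quasi-compact and separated. Hence \'etale hypercohomology commutes with this union. The class $1\in H^0(Z,\ZZ)=H^0(Z,\ZZ[Y_\bullet])$ therefore comes from some $H^0(Z,\ZZ[W_\bullet])$. This means that the augmentation $\ZZ[W_\bullet]\to\ZZ$ has a section in the derived category.

For any line bundle $M$ on $Z$, it follows that $H^i(Z,M)=\mathrm{Ext}^i(\ZZ,M)$ is a direct summand of the abutment of
\[ E_1^{a,j}=H^j(W_a,M)\Rightarrow\mathrm{Ext}^{a+j}(\ZZ[W_\bullet],M),\qquad0\leq a\leq r. \]
Only finitely many polyhedra occur in $W_\bullet$. Take $M=(A\otimes N)^n$ with $n$ sufficiently divisible. By Proposition~\ref{prop.polyhedron}, the terms with $j>0$ vanish, so the abutment vanishes in degrees greater than $r$.
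\end{proof}

\section{Families with constant Newton polygon}\label{s.families}

In this section we verify the hypotheses of Corollary~\ref{cor.big} for a modification with constant polygon. We then deduce the results of the introduction.

\subsection{Modifications}

\begin{theorem}\label{thm.modification}
Let $Z/C$ be a projective variety, let $V$ be a $\Qp$-local system on $Z$ with a $\Zp$-lattice, and let $\mc{E}$ be a modification of $V$. Suppose that:
\begin{enumerate}
\item $\mc{E}$ is isomorphic to a fixed bundle $\mc{E}_0$ at every geometric point;
\item the torsor of \S\ref{sss.hn} has a reduction $Z_H$ to a closed subgroup $H\leq\Aut(\gr\mc{E}_0)$ with $\gd(H)\leq r$;
\item $\mc{E}|_\infty=\mc{D}\otimes\Oh$ for a vector bundle $\mc{D}$ on $Z$, and there is a non-zero map $L\to\mc{D}^{\otimes m}$ for some $m$ and some big line bundle $L$.
\end{enumerate}
Then $\dim Z\leq r$.
\end{theorem}
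\begin{proof}
We may replace $Z$ by its normalization. Let $h$ be the rank of $V$, let $Z_\infty$ be the torsor of bases of the lattice, and put $\tilde{Z}=Z_\infty\times_ZZ_H$. This is a torsor under $\GL_h(\Zp)\times H$, a group with $\gd\leq r$.

\emph{Step 1: the bundle $\gr\mc{E}|_{\infty'}$ is trivial on $Z_\infty$.} On $Z_\infty$ we have $\mc{E}|_{\infty'}=\Oh'^{\,h}$, and the Harder--Narasimhan filtration restricts to a flag in this bundle. The determinant of each step of the filtration has the form $\chi\otimes\mc{O}(d)$, so its restriction to $\infty'$ is isomorphic to $\chi\otimes\Oh'$. Thus Proposition~\ref{prop.constant} applies to the Pl\"ucker map of each step.

It follows that $Z_\infty$ is a finite disjoint union of opens on each of which the flag reduces to a fixed flag in $k^h$. On one such open, choose a flag opposite to the fixed flag and lift it to $\mc{O}_{C'}^h$. The lift is opposite to our flag at every point. It therefore identifies each graded piece of our flag with a constant bundle.

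\emph{Step 2: a quasi-compact map to affine space.} Over $Z_H$ we have a second trivialization of $\gr\mc{E}|_{\infty'}$, given by a basis of $\gr\mc{E}_0|_{\infty'}$. On $\tilde{Z}$ the two trivializations differ by a map
\[ \gamma\colon\tilde{Z}\to\GL_{h,C'},\qquad\gamma(xj)=\gamma(x)\rho(j)\quad(j\in H), \]
where $\rho$ is the action of $H$ on $\gr\mc{E}_0|_{\infty'}$. We claim that $(\gamma,\gamma^{-1})\colon\tilde{Z}\to\mathbb{A}^{2h^2}_{C'}$ is quasi-compact.

The finite dimensional $\Qp$-algebra $\mathrm{End}(\gr\mc{E}_0)$ acts faithfully on this fiber. Hence the operator norm restricts to a norm on that algebra. Since $H$ is closed in its unit group, the set of $j\in H$ for which $\rho(j)^{\pm1}$ satisfy a given bound is compact.

As $Z_\infty$ is quasi-compact, there is a quasi-compact open $W\subseteq\tilde{Z}$ with $WH=\tilde{Z}$. The matrices $\gamma^{\pm1}$ are bounded on $W$. The preimage of a closed polydisc is therefore contained in $W\Omega$ for a compact subset $\Omega\subseteq H$. This is a finite union of translates of $W$. Inside it, the preimage is defined by finitely many inequalities $|f|\leq1$, so it is quasi-compact. This proves the claim.

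\emph{Step 3: a big line bundle whose dual is generated.} Each step of the Harder--Narasimhan filtration restricts at $\infty$ to a subbundle of $\mc{D}\otimes\Oh$. This is a section, in the category of diamonds, of a Grassmann bundle of $\mc{D}$. Since $Z$ is normal, full faithfulness and GAGA show that it comes from an algebraic subbundle of $\mc{D}$. We obtain a filtration of $\mc{D}$ such that $\gr\mc{D}\otimes\Oh=\gr\mc{E}|_\infty$. This bundle is trivial on $\tilde{Z}$.

Take the smallest step of the induced filtration on $\mc{D}^{\otimes m}$ that contains the image of $L$. Projection to the graded piece gives a non-zero map $L\to(\gr\mc{D})^{\otimes m}$. Let $\pi\colon Z'\to Z$ be the blow-up of its zero scheme, with exceptional Cartier divisor $\Delta$. Then $L'=(\pi^*L)(\Delta)$ is big and is a line subbundle of $\pi^*(\gr\mc{D})^{\otimes m}$. Hence $L'^{-1}$ is generated on $\tilde{Z}\times_ZZ'$. The map of Step 2 remains quasi-compact on this pullback. Corollary~\ref{cor.big} now gives $\dim Z=\dim Z'\leq r$.
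\end{proof}

\subsection{De Rham local systems}

\begin{proof}[Proof of Theorem~\ref{main.dr}]
Let $V$, $\mc{E}$ and $\mc{D}$ be the pullbacks to $Z$ of the objects attached by \S\ref{sss.dr} to the chosen faithful representation. Then $V$ has a lattice, and hypothesis (1) of Theorem~\ref{thm.modification} holds. Exterior powers embed in tensor powers in characteristic zero. Thus the Griffiths line bundle embeds in a tensor power of $\mc{D}$, which gives (3).

By \S\ref{sss.hn}, the torsor in (2) reduces to the closed subgroup $G_b(\Qp)$. Each $\Qp$-rational character $\psi$ of $G$ defines a character of $G_b$. Let $H\leq G_b(\Qp)$ be the subgroup on which all of these characters take values in $\Zp^\times$.

The line bundle attached to $\psi$ is $V_\psi\otimes\mc{O}(d\infty)$ for some $d$, where $V_\psi$ is the local system attached to $\psi$. The pushout of the $G_b(\Qp)$-torsor along $\psi$ is therefore the torsor of bases of $V_\psi$. Since $V_\psi$ has a lattice, the further pushout along the valuation $\Qp^\times\to\ZZ$ is trivial. Applying this to a basis of characters, we see that the induced $G_b(\Qp)/H$-torsor embeds in a trivial covering of $Z$. It is therefore trivial, so the torsor reduces to $H$.

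The homomorphism $H\to(G_b/Z_G)(\Qp)$ is open and has compact kernel, so it is proper. By \S\ref{sss.gd}, $\gd(H)\leq\rk_{\Qp}(G_b/Z_G)$, and Theorem~\ref{thm.modification} applies.
\end{proof}

\begin{corollary}\label{cor.shimura}
Let $\mathrm{Sh}$ be a Shimura variety of neat level for an adjoint group $G$, with its canonical $p$-adic local system. If $Z\subseteq\mathrm{Sh}_C$ is a complete subvariety with $b(x)=b$ at every geometric point, then $\dim Z\leq\rk_{\Qp}G_b$.
\end{corollary}
\begin{proof}
The canonical local systems are de Rham \cite{LZ}, and their filtered vector bundles are the automorphic ones \cite{DLLZ}. For the adjoint representation, the Griffiths line bundle is then, up to torsion, the square of the canonical bundle. This is ample \cite{BB}, so Theorem~\ref{main.dr} applies.
\end{proof}

\subsection{Abelian varieties}

We first give the families that attain the bound.

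\begin{example}\label{ex.sharp}
Let $B/\mathbb{Q}$ be an indefinite quaternion algebra ramified at $p$. The Shimura curve of abelian surfaces with an action of a maximal order of $B$ is complete and has a finite map to $\mc{A}_2$. The surfaces over $C$ that it parameterizes have good reduction, because $B$ cannot act on a non-zero $\mathbb{Q}$-vector space of dimension at most two. For the same reason applied to $B\otimes\Qp$, their reductions have $p$-rank zero. They are therefore supersingular.

Now suppose $n(\xi)=0$. Take the product of $\lfloor s(\xi)/2\rfloor$ copies of this family. Multiply it by $g-s(\xi)$ fixed elliptic curves with good ordinary reduction and, if $s(\xi)$ is odd, by one with good supersingular reduction. The product map to $\mc{A}_g$ is quasi-finite. Its image is a complete subvariety of dimension $\lfloor s(\xi)/2\rfloor$, all of whose points have good reduction with polygon $\xi$.
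\end{example}

\begin{proof}[Proof of Theorem~\ref{main.av}]
Replace $Z$ by an irreducible component of its preimage in $\mc{A}_{g,N,C}$, and consider its closure in $\mc{A}_{g,N}^*$ over $\mc{O}_C$. This closure is flat and projective, so each closed point of its special fiber lifts to a point of $Z(C)$. Hence the special fiber avoids the boundary and has polygon $\xi$ at its closed points. By constructibility, it has polygon $\xi$ at all of its points. Thus every geometric point $x$ of the adic space $Z$ has good reduction over $\mc{O}_{C_x}$ with polygon $\xi$.

Let $V$ be the first \'etale cohomology of the universal family, let $\mc{E}$ be its modification, and let $G=\mathrm{GSp}_{2g}$. A class in $B(G)$ is determined by its polygon, so by \S\ref{sss.dr} the class $b=b(x)$ is constant. The Griffiths line bundle is $\omega$, which is ample. Put $s=s(\xi)$, and let $m_\lambda$ be the number of simple summands of slope $\lambda$. The polarization pairs the slopes $\lambda$ and $1-\lambda$, so
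\[ G_b(\Qp)=\GL_{m_0}(\Qp)\times\prod_{0<\lambda<1/2}\GL_{m_\lambda}(D_\lambda)\times\GU_s(D_{1/2}). \]
Here $D_\lambda$ is the endomorphism algebra of the simple isocrystal of slope $\lambda$. The last factor is the similitude group of a hermitian form of rank $s$ over the quaternion algebra $D_{1/2}$, and is $\Qp^\times$ if $s=0$.

As in the proof of Theorem~\ref{main.dr}, the torsor for the last factor reduces to the subgroup $\GU_s^1$ where the similitude is a unit. A totally isotropic subspace has rank at most $\lfloor s/2\rfloor$, so $\gd(\GU_s^1)\leq\lfloor s/2\rfloor$.

The first factor acts on the slope zero part of $\mc{E}$, which is the first step of the Harder--Narasimhan filtration. Write this part as $V_0\otimes\mc{O}_{X_Z}$ for a local system $V_0$. The inclusion $\mc{E}\subseteq V\otimes\mc{O}_{X_Z}$ gives a map $V_0\to V$ that is injective on stalks. The preimage of the lattice of $V$ is a lattice in $V_0$. Hence the torsor for the first factor reduces to $\GL_{m_0}(\Zp)$.

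We may therefore apply Theorem~\ref{thm.modification} with
\[ H=\GL_{m_0}(\Zp)\times\prod_{0<\lambda<1/2}\GL_{m_\lambda}(D_\lambda)\times\GU_s^1,\qquad r=n(\xi)+\lfloor s/2\rfloor. \]
This gives the first bound. A simple isocrystal of slope strictly between $0$ and $1/2$ has rank at least three. Thus $3n(\xi)+s\leq g$, which gives the second. Example~\ref{ex.sharp} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main.forms}]
Put $d=g(g+1)/2$; we may assume $m\leq d$. Since $\omega$ is ample, suitable powers of the $f_i$ lift to sections over $W(\overline{\mathbb{F}}_p)$. The common zero locus of the lifts in $\mc{A}^*_{g,N,C}$ has an irreducible component $Z$ of dimension at least $d-m$. Each point of $Z(C)$ reduces to a common zero of the $f_i$. Hence $Z$ avoids the boundary and has everywhere supersingular reduction. Theorem~\ref{main.av}, applied to its image in $\mc{A}_{g,C}$, gives $d-m\leq\lfloor g/2\rfloor$.

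Finally, the supersingular locus has codimension $d-\lfloor g^2/4\rfloor$. For $g\geq3$ this is smaller than $d-\lfloor g/2\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax. Zeros of polynomials over local fields---the Galois action. \emph{J. Algebra}, 15:417--428, 1970.

\bibitem{BB} W. L. Baily and A. Borel. Compactification of arithmetic quotients of bounded symmetric domains. \emph{Ann. of Math.}, 84:442--528, 1966.

\bibitem{BS} A. Borel and J.-P. Serre. Cohomologie d'immeubles et de groupes $S$-arithm\'etiques. \emph{Topology}, 15:211--232, 1976.

\bibitem{BGR} S. Bosch, U. G\"untzer, and R. Remmert. \emph{Non-Archimedean analysis}. Grundlehren der mathematischen Wissenschaften 261. Springer, 1984.

\bibitem{BL1} S. Bosch and W. L\"utkebohmert. Formal and rigid geometry I. Rigid spaces. \emph{Math. Ann.}, 295:291--317, 1993.

\bibitem{BL2} S. Bosch and W. L\"utkebohmert. Formal and rigid geometry II. Flattening techniques. \emph{Math. Ann.}, 296:403--429, 1993.

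\bibitem{CS} A. Caraiani and P. Scholze. On the generic part of the cohomology of compact unitary Shimura varieties. \emph{Ann. of Math.}, 186:649--766, 2017.

\bibitem{Cheng} H. Cheng. Non-liftability of families of abelian varieties with small $l$-adic local system. arXiv:2604.17059.

\bibitem{DLLZ} H. Diao, K.-W. Lan, R. Liu, and X. Zhu. Logarithmic Riemann--Hilbert correspondences for rigid varieties. \emph{J. Amer. Math. Soc.}, 36:483--562, 2023.

\bibitem{Drinfeld} V. G. Drinfeld. Coverings of $p$-adic symmetric regions. \emph{Funct. Anal. Appl.}, 10:107--115, 1976.

\bibitem{FC} G. Faltings and C.-L. Chai. \emph{Degeneration of abelian varieties}. Springer, 1990.

\bibitem{FS} L. Fargues and P. Scholze. Geometrization of the local Langlands correspondence. arXiv:2102.13459.

\bibitem{vdG} G. van der Geer. Cycles on the moduli space of abelian varieties. In \emph{Moduli of curves and abelian varieties}, pages 65--89. Vieweg, 1999.

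\bibitem{GMST} S. Grushevsky, G. Mondello, R. Salvati Manni, and J. Tsimerman. Compact subvarieties of the moduli space of complex abelian varieties. arXiv:2404.06009.

\bibitem{Hansen} D. Hansen. On the supercuspidal cohomology of basic local Shimura varieties. Preprint.

\bibitem{HK} S. Howe and C. Klevdal. Admissible pairs and $p$-adic Hodge structures III: Variation and unlikely intersection. arXiv:2603.22610.

\bibitem{KS} S. Keel and L. Sadun. Oort's conjecture for $A_g\otimes\mathbb{C}$. \emph{J. Amer. Math. Soc.}, 16:887--900, 2003.

\bibitem{LO} K.-Z. Li and F. Oort. \emph{Moduli of supersingular abelian varieties}. Lecture Notes in Mathematics 1680. Springer, 1998.

\bibitem{LZ} R. Liu and X. Zhu. Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems. \emph{Invent. Math.}, 207:291--343, 2017.

\bibitem{MB} L. Moret-Bailly. Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb{P}^1$. \emph{Ast\'erisque}, 86:109--140, 1981.

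\bibitem{Oort} F. Oort. Subvarieties of moduli spaces. \emph{Invent. Math.}, 24:95--119, 1974.

\bibitem{RZ} M. Rapoport and Th. Zink. \emph{Period spaces for $p$-divisible groups}. Annals of Mathematics Studies 141. Princeton University Press, 1996.

\bibitem{SS} P. Schneider and U. Stuhler. The cohomology of $p$-adic symmetric spaces. \emph{Invent. Math.}, 105:47--122, 1991.

\bibitem{Scholze} P. Scholze. $p$-adic Hodge theory for rigid-analytic varieties. \emph{Forum Math. Pi}, 1:e1, 2013.

\bibitem{Diamonds} P. Scholze. \'Etale cohomology of diamonds. arXiv:1709.07343.

\bibitem{SW} P. Scholze and J. Weinstein. \emph{Berkeley lectures on $p$-adic geometry}. Annals of Mathematics Studies 207. Princeton University Press, 2020.

\bibitem{Tits} J. Tits. Reductive groups over local fields. In \emph{Automorphic forms, representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 1, pages 29--69. Amer. Math. Soc., 1979.

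\bibitem{Totaro} B. Totaro. Line bundles with partially vanishing cohomology. \emph{J. Eur. Math. Soc.}, 15:731--754, 2013.

\end{thebibliography}

\end{document}
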